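\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{TheoPrinc}{Theorem}
\theoremstyle{definition}
\newtheorem{Defi}[Lemm]{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\Aloc{\mathcal{A}_{\mathrm{loc}}}
\def\U{\mathcal{U}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Existence of KMS states and of their dynamics for quantum lattice systems with infinite range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the translation invariant minimizers of the specific free energy of a quantum spin system are exactly its translation invariant KMS states, without assuming that a time evolution exists. The proof produces the evolution, which acts on the von Neumann algebra of the state and solves the Heisenberg equation. The only assumption is that the local energies converge. It holds for every absolutely summable interaction, and for random interactions a first moment is enough. As a consequence, the time dependent Green's functions converge whenever the finite volume Gibbs states converge to a translation invariant state. We also construct an absolutely summable, translation invariant interaction which has no $C^*$-dynamics, so the usual proofs cannot reach this class.

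\bigskip
\noindent{\it Key words: KMS condition, variational principle, entropy bounds, modular group, Green's functions.}
\end{abstract}

\section{Introduction}

Thermal equilibrium of an infinite quantum system has two standard descriptions. The variational principle selects the states of minimal free energy per site. The KMS condition, which plays the role of the DLR equations, relates the state to the time evolution. In this paper we prove that both descriptions agree as soon as the Heisenberg equation makes sense.

A model on $\Z^d$ is usually given by a translation invariant interaction $\Phi$, with Hamiltonians and norms
\[
H_\Lambda=\sum_{X\subset\Lambda}\Phi(X),\qquad \|\Phi\|_\gamma=\sum_{X\ni0}|X|^\gamma\,\|\Phi(X)\|.
\]
For classical spins, the theory of Dobrushin, Lanford and Ruelle \cite{Do,LRu} only requires $\Phi$ to be {\bf absolutely summable}, that is $\|\Phi\|_0<\infty$. For quantum spins this condition defines the derivation $\delta(A)=\lim_\Lambda i[H_\Lambda,A]$ on local observables, but one still has to integrate it. Robinson \cite{Ro} did so under an exponential weight in $|X|$. The Lieb--Robinson iteration \cite{LiR,NOS} works when the kernel $\sum_{X\ni x,y}\|\Phi(X)\|$ is summable in $y$, that is when $\|\Phi\|_1<\infty$. Once the evolution is available, the variational principle, the KMS condition and the Gibbs condition of Araki and Ion are equivalent \cite{LRo,AI,A74}. See \cite[Section 6.2]{BR}, or \cite{DJP26} for a recent account.

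Without the evolution less is known. The variational principle is equivalent to a family of energy-entropy inequalities, the differential KMS condition; see \cite{Se,FV} and, in the greatest generality, Araki and Moriya \cite{AM}. To pass from these inequalities to the KMS or the Gibbs condition, one assumes that the closure of $\delta$ is a generator. One can also take limits of Green's functions \cite[Section 6.3.4]{BR}, but this gives a unitary group on a Hilbert space which may be larger than that of the state. For lattice bosons this last difficulty was removed in \cite{DLL}, again by Lieb--Robinson bounds. Two questions remain, and as far as we know both were open. Does every absolutely summable interaction define a dynamics? If not, are the minimizers of the free energy still Gibbs and KMS states, and does such a state even exist?

The answer to the first question is no, and the exponent in the condition $\|\Phi\|_1<\infty$ cannot be lowered (Theorem \ref{t.no}). The answer to the second is yes (Theorem \ref{t.kms}). It holds for every translation invariant derivation, and for stationary random interactions with a first moment.

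Our strategy is taken from Dereudre and Vasseur \cite{DV}, who construct classical Gibbs point processes of infinite range without Ruelle's estimates. They use an entropy bound for stationarized finite volume measures, and they control the range only through the expected increments of the local energy. We do the same, and Lieb--Robinson bounds are the estimates we dispense with. One step has no quantum counterpart, since there is no conditional probability to pass to the limit. We replace it by two families of trial states. In the first, a local unitary is applied at sparse random sites. In the second, the state is decomposed by a sparse measurement in the commutant, and the unitary is applied according to the outcome. This is a Szilard engine, as in the second law with feedback of Sagawa and Ueda \cite{SU}. The two resulting inequalities match, and this identifies the modular group. The convergence of Green's functions then follows from the equality case in the monotonicity of relative entropy, in the spirit of Petz \cite{Pe}.

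The method is not quantitative. It gives no light cone and no rate of convergence, and it uses stationarity in an essential way.

Section \ref{s.not} contains the definitions and the results. Examples, including the proof of Theorem \ref{t.no}, are given in Section \ref{s.ex}. The other two theorems are proved in Section \ref{s.proof}.

\section{Notations and results}\label{s.not}

We fix $d\ge1$, $q\ge2$ and an inverse temperature $\beta>0$. The letters $\Lambda,C,D$ denote finite subsets of $\Z^d$, and $\Lambda_n=\{-n,\dots,n\}^d$. A sequence of finite sets is \emph{exhausting} if each site belongs to all but finitely many of them.

\subsection{Finite volume states}

Let $\A_\Lambda$ be the algebra of operators on $(\C^q)^{\otimes\Lambda}$. Their union is $\Aloc$ and its norm closure is $\A$. The restriction of a positive functional $\omega$ to $\A_\Lambda$ is identified with a matrix $\omega_\Lambda$. For density matrices we write $S(\phi)=-\tr\phi\log\phi$ and $S(\phi|\nu)=\tr\phi(\log\phi-\log\nu)$. For a unitary $U$, the state $A\mapsto\omega(U^*AU)$ is denoted $U\omega U^*$.

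\begin{Defi}
An energy function is a family $H=(H_\Lambda)$ of self-adjoint operators $H_\Lambda\in\A_\Lambda$ with $H_\varnothing=0$. Its Gibbs state in $\Lambda$ is $\rho_\Lambda=e^{-\beta H_\Lambda}/\tr e^{-\beta H_\Lambda}$.
\end{Defi}

The free energy $F_\Lambda(\phi)=\beta\tr(\phi H_\Lambda)-S(\phi)$ satisfies
\begin{equation}\label{e.free}
F_\Lambda(\phi)-F_\Lambda(\rho_\Lambda)=S(\phi|\rho_\Lambda)\ge0 .
\end{equation}

\subsection{Infinite volume states}

For $D\subset\Lambda$, the local energy of $D$ in $\Lambda$ is $H_D^\Lambda=H_\Lambda-H_{\Lambda\setminus D}$. We write $H_x^\Lambda$ when $D=\{x\}$. For $x\in C$ we set
\[
G_x(C)=\sup_{\Lambda\ni x}\big\|H_x^\Lambda-H_x^{\Lambda\cap C}\big\|,\qquad b_C=\sum_{x\in C}G_x(C).
\]
The triangle inequality gives $G_x(C')\le2G_x(C)$ for $C\subset C'$. Removing the sites of $D$ one at a time, we get
\begin{equation}\label{e.approx}
\big\|H_D^\Lambda-H_D^C\big\|\le\sum_{x\in D}G_x(C)\qquad(D\subset C\subset\Lambda).
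\end{equation}
In particular $\|H_D^\Lambda-H_D\|\le b_D$.

\begin{Defi}
An energy function is {\bf regular} if $G_x(x+\Lambda_R)\to0$ as $R\to\infty$, for every $x$. A random energy function satisfies {\bf [Intensity Regular]} if its law is translation invariant, it is almost surely regular, and
\[
\E\sup_{\Lambda\ni0}\|H_0^\Lambda\|<\infty .
\]
\end{Defi}

The name is borrowed from \cite{DV}. A deterministic $H$ satisfies {\bf [Intensity Regular]} if and only if it is translation invariant and regular.

For regular $H$, the norm limit $H_D^\infty=\lim_\Lambda H_D^\Lambda$ exists by \eqref{e.approx}. For $A\in\A_D$ and a unitary $U\in\A_D$ we define
\[
\delta(A)=i[H_D^\infty,A],\qquad W_U=U^*H_D^\infty U-H_D^\infty=-iU^*\delta(U).
\]
Thus $W_U$ is the energy needed to apply $U$.

We now recall some standard facts \cite{A73,A77,BR,DJP03,OP}. Let $(\mathcal H,\pi,\Omega)$ be the GNS representation of a state $\omega$ and $M=\pi(\A)''$. Since $\pi$ is injective we omit it. Araki's relative entropy of a normal state $\phi$ on $M$ satisfies
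\[
S(\phi|\omega)=\sup_\Lambda S(\phi_\Lambda|\omega_\Lambda).
\]
It is infinite unless $\phi$ vanishes on every positive element on which $\omega$ vanishes.

If $\Omega$ is separating for $M$, we denote by $\Delta$, $J$ and $\sigma_t$ the modular operator, conjugation and group. Each $P=P^*\in M$ then defines a perturbed faithful normal functional $\omega^P$, with the following properties.
\begin{itemize}
\item[(P1)] The minimum of $S(\phi|\omega)-\phi(P)$ over normal states is $-\log\omega^P(1)$. It is attained only at $\bar\omega^P=\omega^P/\omega^P(1)$. Moreover $S(\omega|\bar\omega^P)\le2\|P\|$.
\item[(P2)] The Connes cocycle $\Gamma_t=[D\omega^P:D\omega]_t$ solves $\Gamma_t=1+i\int_0^t\Gamma_s\sigma_s(P)\,ds$. The modular group of $\omega^P$ is $\Gamma_t\sigma_t(\cdot)\Gamma_t^*$.
\item[(P3)] If $P_k\to P$ strongly, then $\omega^{P_k}\to\omega^P$ in norm. If $P$ is entire analytic for $\sigma$, then $\omega^P\le K\omega$ for some constant $K$, because $\omega^P$ is given by the vector $J\Gamma_{-i/2}J\Omega$.
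\end{itemize}

\begin{Defi}
Let $H$ be regular and let $\omega$ be a state for which $\Omega$ is separating.
\begin{itemize}
\item[-] $\omega$ is a {\bf KMS state} if the group $\alpha_t=\sigma_{-t/\beta}$ solves the Heisenberg equation
\begin{equation}\label{e.heis}
\alpha_t(A)=A+\int_0^t\alpha_s(\delta(A))\,ds\qquad(A\in\Aloc).
\end{equation}
\item[-] $\omega$ is a {\bf Gibbs state} \cite{AI} if, for every $\Lambda$ and with $P=\beta(H_\Lambda^\infty-H_\Lambda)$, the state $\bar\omega^P$ is the product of $\rho_\Lambda$ and of a state outside $\Lambda$.
\end{itemize}
\end{Defi}

By Takesaki's theorem, the first condition says that $\omega$ is a $\beta$-KMS state in the usual sense for some $\sigma$-weakly continuous group of automorphisms of $M$ solving \eqref{e.heis}.

A random pair $(H,\omega)$ is \emph{stationary} if its law is translation invariant. We write $\theta_z$ for the translation of pairs which brings the site $z$ to the origin.

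\begin{Defi}
A stationary pair $(H,\omega)$ satisfies the {\bf variational principle} if
\[
\E\,S(\omega_{\Lambda_n}|\rho_{\Lambda_n})=o(|\Lambda_n|).
\]
\end{Defi}

By \eqref{e.free}, this means that $\omega$ has minimal mean free energy per site. For deterministic $H$ and $\omega$ it is the usual Gibbs variational principle. We can now state the main result.

\begin{TheoPrinc}\label{t.kms}
Let $H$ satisfy {\bf [Intensity Regular]}. For any stationary pair $(H,\omega)$ the following are equivalent:
\begin{itemize}
\item[(i)] $(H,\omega)$ satisfies the variational principle;
\item[(ii)] $\omega$ is almost surely a KMS state;
\item[(iii)] $\omega$ is almost surely a Gibbs state.
\end{itemize}
Such a pair exists, possibly on a larger probability space, and $\omega$ can be taken deterministic if $H$ is. For a KMS state, $\alpha$ is the only $\sigma$-weakly continuous group of automorphisms of $M$ which preserves $\omega$ and solves \eqref{e.heis}.
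\end{TheoPrinc}

The second theorem identifies $\alpha$ with the limit of the finite volume evolutions, for general boundary conditions.

\begin{TheoPrinc}\label{t.green}
Let $H$ be regular and $(C_n)$ exhausting. Let $K_n\in\A_{C_n}$ be self-adjoint, with $i[K_n,A]\to\delta(A)$ in norm for all $A\in\Aloc$. Put
\[
\nu_n=e^{-\beta K_n}/\tr e^{-\beta K_n},\qquad \alpha_t^n(A)=e^{itK_n}Ae^{-itK_n},
\]
and suppose that $\nu_n\to\omega$ on $\Aloc$. If $H$ and $\omega$ are translation invariant, then $\omega$ is a KMS state. Whenever $\omega$ is a KMS state,
\[
\lim_{n\to\infty}\nu_n\big(\alpha^n_{t_1}(A_1)\cdots\alpha^n_{t_k}(A_k)\big)=\omega\big(\alpha_{t_1}(A_1)\cdots\alpha_{t_k}(A_k)\big)
\]
for all $A_1,\dots,A_k\in\Aloc$ and all real $t_1,\dots,t_k$.
\end{TheoPrinc}

The last theorem shows that one cannot replace $M$ by $\A$ in these statements.

\begin{TheoPrinc}\label{t.no}
For $q=6$ and every $d\ge1$, there is a translation invariant interaction with $\|\Phi\|_\gamma<\infty$ for all $\gamma<1$, such that no strongly continuous group of automorphisms of $\A$ has a generator extending $\delta$.
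\end{TheoPrinc}

\section{Examples}\label{s.ex}

\paragraph{Summable interaction.} Let $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$. Then
\[
G_x(C)\le\sum_{X\ni x,\ X\not\subset C}\|\Phi(X)\|,
\]
so every translation invariant $\Phi$ with $\|\Phi\|_0<\infty$ satisfies {\bf [Intensity Regular]}. In Theorem \ref{t.green} one may take for $K_n$ the sum of the terms of diameter at most $n$, wrapped around the torus $\Lambda_n$. All accumulation points of $(\nu_n)$ are then translation invariant. So with periodic boundary conditions, the Green's functions converge along any subsequence for which the static correlations converge.

\paragraph{Random interaction.} A stationary random $\Phi$ satisfies {\bf [Intensity Regular]} as soon as $\E\sum_{X\ni0}\|\Phi(X)\|<\infty$. No independence is required. For instance, Theorem \ref{t.kms} applies to the Heisenberg model with any stationary couplings such that $\sum_y\E|J_{0y}|<\infty$. This includes the model on a scale-free percolation graph \cite{DHH} whose degrees have finite mean and infinite variance.

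\paragraph{Arbitrary derivation.} Let $\delta:\Aloc\to\A$ be any translation invariant $*$-derivation. Let $E_\Lambda$ be the trace preserving conditional expectation onto $\A_\Lambda$. On $\A_\Lambda$ the derivation $E_\Lambda\delta$ equals $i[H_\Lambda,\cdot]$ for a unique traceless self-adjoint $H_\Lambda$, as in \cite{AM}. Uniqueness gives $E_DH_\Lambda=H_D$ for $D\subset\Lambda$. Integrating over the unitary group of $\A_{\{0\}}$, we obtain
\[
H_0^\Lambda=\int[H_\Lambda,U]U^*\,dU=E_\Lambda k,\qquad k=-i\int\delta(U)U^*\,dU\in\A .
\]
Hence $G_0(\Lambda_R)\le\|k-E_{\Lambda_R}k\|\to0$. So $H$ is regular, its derivation is $\delta$, and Theorem \ref{t.kms} applies.

\paragraph{An interaction without dynamics.} We prove Theorem \ref{t.no}. A chain whose couplings grow fast needs a boundary condition at infinity, as in the indeterminate continued fractions of Stieltjes \cite{St}. We hide such a chain in a summable interaction. Each of its spins is encoded, in the manner of the Bacon--Shor code \cite{Ba}, so that many weak terms act on it in the same way.

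Each site carries $\C^2\otimes\C^3$. The first factor is a qubit, with Pauli matrices $\mathsf X_x,\mathsf Z_x$. The second is a marker, with rank one projections $p^0_x,p^1_x,p^2_x$ summing to one. We identify $\Z$ with the first axis of $\Z^d$. For $j\ge1$ put $L_j=4^{j^2}$, $c_j=4L_j^2$ and $a_j=4^j$. For $w\in\Z^d$ put
\[
X_j(w)=\prod_{i=0}^{L_j-1}\mathsf X_{w+c_j+L_j^2+i},\qquad
Z_j(w)=\prod_{i=0}^{3L_j-1}\mathsf Z_{w+c_j+iL_j},\qquad
p_j(w)=p^1_{w+c_j}\,p^2_{w-c_j}.
\]
The interaction consists of the terms
\[
\frac{a_j}{2L_j^2}\;p_j(w)\,X_j(w)\,Z_{j+1}(w),\qquad j\ge1,\ w\in\Z^d .
\]
Such a term involves at most $4L_{j+1}$ sites. Therefore
\[
\|\Phi\|_\gamma\le\sum_j(4L_{j+1})^{1+\gamma}a_jL_j^{-2}<\infty\qquad(0\le\gamma<1).
\]

\emph{The markers.} Let $T_j=\{0,\dots,L_j^2-1\}$. Let $\eta_N$ be the marker configuration equal to $1$ on $c_j+T_j$ and to $2$ on $-c_j+T_j$ for $j<N$, and to $0$ elsewhere. In this configuration, $p_j(w)=1$ if and only if $j<N$ and $w\in T_j$. Indeed, suppose that $w+c_j\in c_i+T_i$ and $w-c_j\in-c_k+T_k$. Then $|c_i+c_k-2c_j|<c_{\max(i,k)}/4$. Since $c_{l+1}\ge16c_l$ for all $l$, this forces $i=k=j$. So in the configuration $\eta_N$ the qubits have the Hamiltonian
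\[
K_N=\sum_{j<N}\frac{a_j}{2L_j^2}\sum_{w\in T_j}X_j(w)Z_{j+1}(w).
\]

\emph{The encoded chain.} For $w,w'\in T_j$, the operators $X_j(w)$ and $Z_j(w')$ live in the block $[c_j,2c_j)$, and these blocks are disjoint. The two supports have exactly one common site, so the operators anticommute.

Let $\psi_j$ be the normalized sum of the images of the all-up vector of the block under the group generated by the products $X_j(w)X_j(w')$, with $w,w'\in T_j$. Then $Z_j(w)\psi_j=\psi_j$ for $w\in T_j$, and $\psi_j'=X_j(w)\psi_j$ does not depend on $w\in T_j$. On the span of $\psi_j$ and $\psi_j'$, all these operators therefore act as two Pauli matrices $\bar X_j$ and $\bar Z_j$. On the product of these spans,
\[
K_N=\tfrac12\sum_{j<N}a_j\bar X_j\bar Z_{j+1}.
\]
The operators $\gamma_j=\bar Y_1\cdots\bar Y_{j-1}\bar Z_j$, $1\le j\le N$, anticommute, and $\bar X_j\bar Z_{j+1}=i\gamma_j\gamma_{j+1}$. With $\gamma_0=\gamma_{N+1}=0$, this gives
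\[
i[K_N,\gamma_j]=a_j\gamma_{j+1}-a_{j-1}\gamma_{j-1}.
\]

Let $\varphi_N$ be the product state with markers $\eta_N$, with the vector $\psi_j$ on each block, and with all other qubits up. Then $\varphi_N(\gamma_j)=\one_{j=1}$. The numbers
\[
g_j=\int_0^\infty e^{-t}\varphi_N\big(e^{itK_N}\gamma_je^{-itK_N}\big)\,dt
\]
satisfy $g_j-\one_{j=1}=a_jg_{j+1}-a_{j-1}g_{j-1}$. Solving from $j=N$ downwards gives $g_1=r_1$, where
\[
r_N=1,\qquad r_j=(1+a_j^2r_{j+1})^{-1}.
\]
If $r_{j+2}\ge1/2$, then $r_{j+1}\le2a_{j+1}^{-2}$ and $r_j\ge1/2$. Hence
\begin{equation}\label{e.parity}
g_1\ge1/2\ \text{ for odd }N,\qquad g_1\le1/8\ \text{ for even }N.
\end{equation}

\emph{The contradiction.} Suppose that $\alpha$ is a strongly continuous group of automorphisms of $\A$ whose generator extends $\delta$. The marker projections are killed by $\delta$, so they are fixed by $\alpha$. Thus $\varphi_N\circ\alpha_s$ has the markers $\eta_N$ for every $s$.

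Let $B$ be a local operator on the qubits. Then $\delta(B)-i[K_N,B]$ is a norm convergent sum of terms, each containing a factor $p_j(w)-\one_{\{j<N,\,w\in T_j\}}$. So $\varphi_N\circ\alpha_s$ vanishes on it. With $A=Z_1(0)$, it follows that $\varphi_N\big(\alpha_s(e^{i(t-s)K_N}Ae^{-i(t-s)K_N})\big)$ does not depend on $s$. Consequently
\[
g_1=\varphi_N(\hat A),\qquad \hat A=\int_0^\infty e^{-t}\alpha_t(A)\,dt\in\A .
\]
The configurations $\eta_N$ converge pointwise, so $\varphi_N$ converges on $\A$. This contradicts \eqref{e.parity} and proves Theorem \ref{t.no}.

\section{Proof of Theorems \ref{t.kms} and \ref{t.green}}\label{s.proof}

Throughout, $\U$ is a countable family of local unitaries which is stable under adjoints and spans $\Aloc$.

\subsection{Construction of an infinite volume state}

Under {\bf [Intensity Regular]}, dominated convergence gives $\E\,G_0(\Lambda_R)\to0$. Treating separately the sites within distance $R$ of the boundary of $\Lambda_n$, we deduce
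\begin{equation}\label{e.surface}
\E\,b_{\Lambda_n}=o(|\Lambda_n|).
\end{equation}

\begin{Lemm}\label{l.entropy}
Let $\Lambda\subset C$ and $K=H_\Lambda+K'+V$, with $K'\in\A_{C\setminus\Lambda}$ and $V\in\A_C$ self-adjoint. Then the Gibbs state $\nu$ of $K$ satisfies $S(\nu_\Lambda|\rho_\Lambda)\le2\beta\|V\|$.
\end{Lemm}

\begin{proof}
Let $\nu'$ be the Gibbs state of $H_\Lambda+K'$. The logarithms of the two partition functions differ by at most $\beta\|V\|$, so $S(\nu|\nu')\le2\beta\|V\|$. Since $\nu'_\Lambda=\rho_\Lambda$, we conclude by monotonicity.
\end{proof}

Extend $\rho_{\Lambda_n}$ by the tracial state outside $\Lambda_n$. Let $\mathbb P_n$ be the law of $\theta_u(H,\rho_{\Lambda_n})$, where $u$ is uniform in $\Lambda_n$ and independent of $H$. The first marginal is the law of $H$ and the state space is compact, so $(\mathbb P_n)$ is tight for the product topology. Any accumulation point is stationary.

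Fix $\Lambda$. By Lemma \ref{l.entropy} and \eqref{e.approx}, the continuous function $S(\omega_\Lambda|\rho_\Lambda)$ is at most $2\beta b_\Lambda$ outside an event whose $\mathbb P_n$-probability tends to zero. Truncating this function and passing to the limit, we get
\[
\E\,S(\omega_\Lambda|\rho_\Lambda)\le2\beta\,\E\,b_\Lambda .
\]
By \eqref{e.surface}, the limit pair satisfies (i). If $H$ is deterministic, then by convexity the translation invariant state $\E\,\omega$ also satisfies (i).

We next recall why (ii) implies (iii) and why (iii) implies (i). Both arguments are classical \cite{AI,A74}. Put $P=\beta(H_\Lambda^\infty-H_\Lambda)$, so that $\|P\|\le\beta b_\Lambda$.

Let $\omega$ be a KMS state. By (P2) and \eqref{e.heis}, the modular generator of $\omega^P$ maps $A\in\A_\Lambda$ to $-\beta\delta(A)+i[P,A]=-i\beta[H_\Lambda,A]$. So its modular group acts on $\A_\Lambda$ as $A\mapsto\rho_\Lambda^{it}A\rho_\Lambda^{-it}$. For $B$ localized outside $\Lambda$, the functional $f(A)=\omega^P(AB)$ on $\A_\Lambda$ then satisfies $f(AA')=f(A'\rho_\Lambda A\rho_\Lambda^{-1})$. Hence it is a multiple of $\rho_\Lambda$, and $\omega$ is a Gibbs state.

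If $\omega$ is a Gibbs state, then (P1) gives $S(\omega_\Lambda|\rho_\Lambda)\le S(\omega|\bar\omega^P)\le2\beta b_\Lambda$. So (i) follows from \eqref{e.surface}.

Finally, let $\alpha'$ preserve a KMS state $\omega$ and solve \eqref{e.heis}. Since it preserves $\omega$, it commutes with the modular group. For local $A$, the derivative of $\alpha'_t\alpha_{-t}(A)\Omega$ is then $\alpha'_t\alpha_{-t}(\delta(A)-\delta(A))\Omega=0$. Thus $\alpha'=\alpha$.

For Theorem \ref{t.kms} it remains to prove that (i) implies (ii).

\subsection{Information bounds and modular convergence}

Consider positive matrices $\phi_e$, of traces $p_e$, whose sum is a density matrix $\nu$. Their Holevo quantity
\[
S(\nu)-\sum_ep_eS(\phi_e/p_e)=\sum_ep_eS(\phi_e/p_e\,|\,\nu)
\]
is the mutual information between the label $e$ and the system. For $0\le\phi\le\nu$, let $\chi(\phi,\nu)$ be the Holevo quantity of the pair $(\phi,\nu-\phi)$. It lies in $[0,\log2]$ and decreases under restriction. By the Alicki--Fannes inequality \cite{AF}, there is a bounded nondecreasing function $\kappa$, with $\kappa(0)=\kappa(0^+)=0$ and independent of the dimension, such that
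\begin{equation}\label{e.AF}
|\chi(\phi,\nu)-\chi(\phi',\nu)|\le\kappa(\|\phi-\phi'\|_1).
\end{equation}

The first lemma is a form of the subadditivity of the mutual information of a channel \cite{AC}.

\begin{Lemm}\label{l.info}
Let $\Lambda$ be the disjoint union of $C_1,\dots,C_N$. Let $\nu$ be a density matrix on $\Lambda$, and let $B_j\in\A_{C_j}$ satisfy $0\le B_j\le1$. The Holevo quantity of the family
\[
\phi_e=\nu^{1/2}\prod_jB_j^{e_j}(1-B_j)^{1-e_j}\,\nu^{1/2},\qquad e\in\{0,1\}^N,
\]
is at most $\sum_j\chi\big(\nu_{C_j}^{1/2}B_j\nu_{C_j}^{1/2},\nu_{C_j}\big)$.
\end{Lemm}

\begin{proof}
Purify $\nu$ with a reference system $\mathsf R$, and measure $(1-B_j,B_j)$ in each $C_j$. On the outcome $e$, the system $\mathsf R$ is left in a copy of the transpose of $\phi_e$. So the Holevo quantity is the mutual information $I(e:\mathsf R)$. The chain rule and data processing give
\[
I(e:\mathsf R)=\sum_jI(e_j:\mathsf R\,|\,e_{<j})\le\sum_jI(e_j:\mathsf R\,e_{<j})\le\sum_jI\big(e_j:\mathsf R\,(\Lambda\setminus C_j)\big).
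\]
In the last term only $C_j$ has been measured. The system $\mathsf R\,(\Lambda\setminus C_j)$ purifies $\nu_{C_j}$, so this term is the announced one.
\end{proof}

Now let $\omega$ be a state for which $\Omega$ is separating. Let $\nu_n$ be invertible density matrices on an exhausting sequence $(C_n)$, converging to $\omega$ on $\Aloc$. Let $\mathcal H_n$ be $\A_{C_n}$ with the Hilbert--Schmidt product, and put $\Omega_n=\nu_n^{1/2}$ and $\Delta_nX=\nu_nX\nu_n^{-1}$.

For $\zeta_n\in\mathcal H_n$ and $\zeta\in\mathcal H$, we write $\zeta_n\to\zeta$ if for every $\eps>0$ there is a local $A$ with
\[
\|\zeta-A\Omega\|\le\eps,\qquad\limsup_n\|\zeta_n-A\Omega_n\|\le\eps .
\]
This convergence is preserved by linear combinations and by local operators. It implies the convergence of scalar products.

For $U\in\U$ and $t>0$, put $q(t)=\langle U\Omega,\Delta(\Delta+t)^{-1}U\Omega\rangle$, and define $q_n(t)$ in the same way. Since $\Aloc\Omega$ is a core for $\Delta^{1/2}$, we have the formula used by Kosaki \cite{Ko}:
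\begin{equation}\label{e.kosaki}
q(t)=\inf_{X\in\Aloc}\big\{\omega\big((U-X)^*(U-X)\big)+t^{-1}\omega(XX^*)\big\}.
\end{equation}
The same formula holds for $q_n$, with $\nu_n$ and $X\in\A_{C_n}$. In particular
\begin{equation}\label{e.usc}
\limsup_nq_n(t)\le q(t).
\end{equation}

\begin{Lemm}\label{l.resolvent}
Suppose that $q_n(1)\to q(1)$ for every $U\in\U$. If $\zeta_n\to\zeta$, then $g(\Delta_n)\zeta_n\to g(\Delta)\zeta$ for every bounded continuous function $g$ on $(0,\infty)$.
\end{Lemm}

\begin{proof}
The functional $Q(\zeta)=\|U\Omega-\zeta\|^2+\|\Delta^{1/2}\zeta\|^2$ satisfies
\[
Q(\zeta)\ge q(1)+\|\zeta-(1+\Delta)^{-1}U\Omega\|^2,
\]
and similarly for its analogue $Q_n$. Choose a local $X$ with $Q(X\Omega)\le q(1)+\eps^2$. Since $Q_n(X\Omega_n)\to Q(X\Omega)$, this $X$ shows that $(1+\Delta_n)^{-1}U\Omega_n\to(1+\Delta)^{-1}U\Omega$.

The vectors $U\Omega$ are total and the resolvents are contractions. So the claim holds for $g(\lambda)=(1+\lambda)^{-1}$. By iteration and the Weierstrass theorem, it holds for all $g$ continuous on $[0,\infty]$. For general $g$, choose $f\in C_c(0,\infty)$ with $\|(1-f(\Delta))\zeta\|\le\eps$, which is possible because $\Delta$ is injective. We conclude by applying the previous case to $fg$ and to $1-f$.
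\end{proof}

For $B\in M$ with $0\le B\le1$, put
\[
\phi^B(A)=\langle\Omega,A\,JBJ\,\Omega\rangle=\langle A^*\Omega,\Delta^{1/2}B\Omega\rangle .
\]
These are exactly the normal functionals $0\le\phi\le\omega$, and $\|\phi^B-\phi^{B'}\|\le\|(B-B')\Omega\|$. The next lemma follows from the strong convergence of local modular conjugations \cite{A77}. We include a proof.

\begin{Lemm}\label{l.local}
If $B$ is local, then
\[
d_R=\sup_{\Lambda\supset\Lambda_R}\big\|\omega_\Lambda^{1/2}B\omega_\Lambda^{1/2}-(\phi^B)_\Lambda\big\|_1\longrightarrow0\qquad(R\to\infty).
\]
\end{Lemm}

\begin{proof}
Take any exhausting $(C_n)$ and $\nu_n=\omega_{C_n}$. The map $A\Omega_n\mapsto A\Omega$ embeds $\mathcal H_n$ isometrically in $\mathcal H$, and the convergence defined above is norm convergence. By \eqref{e.kosaki} we have $q_n\ge q$, so \eqref{e.usc} shows that Lemma \ref{l.resolvent} applies. We use it with $g_c(\lambda)=\min(\lambda^{1/2},c)$. Since $\|\Delta_n^{1/2}B\Omega\|=\|B\Omega\|=\|\Delta^{1/2}B\Omega\|$,
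\[
\limsup_n\big\|(\Delta_n^{1/2}-g_c(\Delta_n))B\Omega\big\|^2\le\|B\Omega\|^2-\|g_c(\Delta)B\Omega\|^2,
\]
and the right side tends to zero as $c\to\infty$. Hence $\Delta_n^{1/2}B\Omega\to\Delta^{1/2}B\Omega$ in norm. It remains to note that for $A\in\A_{C_n}$,
\[
\tr\big(\nu_n^{1/2}B\nu_n^{1/2}A\big)-\phi^B(A)=\big\langle A^*\Omega,(\Delta_n^{1/2}-\Delta^{1/2})B\Omega\big\rangle .\qedhere
\]
\end{proof}

\subsection{The KMS condition}

Let $(H,\omega)$ satisfy (i). We prove (ii).

\paragraph{Step 1.} We first set up the trial states. Fix $U\in\U$ with $U\in\A_D$, and take $R$ with $D\subset\Lambda_R$. Put
\[
W^R=U^*H_{\Lambda_R}U-H_{\Lambda_R},\qquad\eps_R=2\sum_{x\in D}G_x(\Lambda_R).
\]
By \eqref{e.approx}, $\|W^R-W_U\|\le\eps_R$, and $\eps_R\to0$ almost surely. Both $\eps_R$ and $\|W^R\|$ are bounded by an integrable variable which does not depend on $R$.

For odd $m$, let $\Lambda$ be the centred cube made of $m^d$ disjoint cells $C_j=z_j+\Lambda_R$. Let $U_j$ be the translate of $U$ in $C_j$, and let $W_j=U_j^*H_{C_j}U_j-H_{C_j}$. For $e\in\{0,1\}^{m^d}$ put $U_e=\prod_jU_j^{e_j}$.

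By \eqref{e.approx}, the operator $U_j^*H_\Lambda U_j-H_\Lambda$ is within $\eps_R\circ\theta_{z_j}$ of $W_j$. Moreover $W_j$ commutes with $U_i$ for $i\ne j$. Applying the unitaries one at a time gives
\begin{equation}\label{e.add}
\Big\|U_e^*H_\Lambda U_e-H_\Lambda-\sum_je_jW_j\Big\|\le\sum_j\eps_R\circ\theta_{z_j}.
\end{equation}

Let $g$ be an integrable function of the pair. Suppose that for each $m$ there is almost surely a density matrix $\phi$ on $\Lambda$ such that
\begin{equation}\label{e.trial}
F_\Lambda(\phi)-F_\Lambda(\omega_\Lambda)\le\sum_jg\circ\theta_{z_j}.
\end{equation}
By \eqref{e.free}, the left side is at least $-S(\omega_\Lambda|\rho_\Lambda)$. We take expectations, divide by $m^d$ and let $m\to\infty$. Assumption (i) and stationarity give $\E g\ge0$.

In Steps 2 and 4, $\mathcal E$ is an arbitrary event depending on the pair, and $\mathcal E_j=\theta_{z_j}^{-1}\mathcal E$.

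\paragraph{Step 2.} We show that almost surely, for all $U\in\U$,
\begin{equation}\label{e.first}
S(U\omega U^*|\omega)\le\beta\,\omega(W_U).
\end{equation}
Fix a rational $s\in(0,1)$. Given the pair, let the $e_j$ be independent Bernoulli variables with parameters $s\one_{\mathcal E_j}$. Let $\phi$ be the average of $U_e\omega_\Lambda U_e^*$ over $e$. All these states have the entropy of $\omega_\Lambda$. Using the independence of the $e_j$, we get
\[
S(\phi)-S(\omega_\Lambda)=I(e:\Lambda)=\sum_jI(e_j:\Lambda\,e_{<j})\ge\sum_jI(e_j:C_j).
\]
The last term equals $(\one_{\mathcal E}\chi_R)\circ\theta_{z_j}$, where $\chi_R$ is the Holevo quantity of the pair $\big(sU\omega_{\Lambda_R}U^*,(1-s)\omega_{\Lambda_R}\big)$. Together with \eqref{e.add}, this gives \eqref{e.trial} with
\[
g=\one_{\mathcal E}\big(s\beta\,\omega(W^R)-\chi_R\big)+\beta\eps_R .
\]
The quantity $\chi_R$ increases with $R$ and is at most $\log2$. We let $R\to\infty$ in $\E g\ge0$. As $\mathcal E$ is arbitrary, we obtain $\sup_R\chi_R\le s\beta\,\omega(W_U)$ almost surely. On the other hand,
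\[
\chi_R\ge s\,S\big(U\omega_{\Lambda_R}U^*\,\big|\,(1-s)\omega_{\Lambda_R}+sU\omega_{\Lambda_R}U^*\big).
\]
Divide by $s$ and let $s\to0$, using lower semicontinuity. Taking the supremum over $R$ gives \eqref{e.first}.

\paragraph{Step 3.} The vector $\Omega$ is almost surely separating. Indeed, let $Y\in M$ with $Y\Omega=0$. The entropy in \eqref{e.first} is finite, so $\omega(U^*Y^*YU)=0$, that is $YU\Omega=0$, for all $U\in\U$. These vectors are total, hence $Y=0$.

\paragraph{Step 4.} For a normal functional $0\le\phi\le\omega$, put $\chi(\phi)=\sup_\Lambda\chi(\phi_\Lambda,\omega_\Lambda)$. We show that almost surely, for all such $\phi$ and all $U\in\U$,
\begin{equation}\label{e.engine}
\beta\,\phi(W_U)+\chi(\phi)\ge0 .
\end{equation}
In words, the work extracted from a decomposition of $\omega$ is at most the information that the decomposition carries.

Fix a deterministic local $B$ with $0\le B\le1$, and take $R$ so large that $B\in\A_{\Lambda_R}$. By Lemma \ref{l.local}, $\phi^B$ and $d_R$ are measurable functions of the pair. Let $B_j$ be the translate of $B$ in $C_j$, multiplied by $\one_{\mathcal E_j}$. Let $\phi_e$ be as in Lemma \ref{l.info}, with $\nu=\omega_\Lambda$. The trial state is
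\[
\bar\phi=\sum_eU_e\,\phi_e\,U_e^* .
\]

For the entropy, concavity gives $S(\bar\phi)\ge\sum_ep_eS(\phi_e/p_e)$. Lemma \ref{l.info} and \eqref{e.AF} then yield
\[
S(\omega_\Lambda)-S(\bar\phi)\le\sum_j\Big(\one_{\mathcal E}\big(\chi(\phi^B)+\kappa(d_R)\big)\Big)\circ\theta_{z_j}.
\]

For the energy we use the identities $\sum_e\phi_e=\omega_\Lambda$ and $\sum_ee_j\phi_e=\omega_\Lambda^{1/2}B_j\omega_\Lambda^{1/2}$. By \eqref{e.add},
\[
\tr(\bar\phi H_\Lambda)-\omega(H_\Lambda)\le\sum_j\Big(\tr\big(\omega_\Lambda^{1/2}B_j\omega_\Lambda^{1/2}W_j\big)+\eps_R\circ\theta_{z_j}\Big).
\]
Since $\Lambda-z_j\supset\Lambda_R$, the trace in the $j$-th term is at most
\[
\Big(\one_{\mathcal E}\big(\phi^B(W^R)+d_R\|W^R\|\big)\Big)\circ\theta_{z_j}.
\]
So \eqref{e.trial} holds with
\[
g=\one_{\mathcal E}\Big(\beta\,\phi^B(W^R)+\chi(\phi^B)+\beta d_R\|W^R\|+\kappa(d_R)\Big)+\beta\eps_R .
\]
We have $d_R\le2$ and $d_R\to0$. Letting $R\to\infty$ in $\E g\ge0$, dominated convergence gives
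\[
\E\Big[\one_{\mathcal E}\big(\beta\,\phi^B(W_U)+\chi(\phi^B)\big)\Big]\ge0 .
\]
As $\mathcal E$ is arbitrary, \eqref{e.engine} holds almost surely for $\phi=\phi^B$.

We now let $B$ range over a countable norm dense set of local positive contractions. By Kaplansky's theorem, the corresponding $\phi^B$ are norm dense among the normal functionals $0\le\phi\le\omega$. Both terms of \eqref{e.engine} are norm continuous in $\phi$, the second by \eqref{e.AF}. This proves \eqref{e.engine}.

From now on we fix a pair for which Steps 2, 3 and 4 hold.

\paragraph{Step 5.} Let $\phi$ be a normal state with $\phi\le K\omega$ for some $K\ge1$. We show that
\begin{equation}\label{e.second}
S(\phi|\omega)+\beta\,\phi(W_U)\ge0\qquad(U\in\U).
\end{equation}
For small $s>0$, put $\phi'=(\omega-s\phi)/(1-s)$ and $\eta=Ks/(1-s)$. Then $\omega_\pm=\omega\pm(\phi'-\omega)/\eta$ are states, and
\[
\omega=\tfrac12\omega_++\tfrac12\omega_-,\qquad\phi'=\tfrac{1+\eta}2\omega_++\tfrac{1-\eta}2\omega_- .
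\]
By monotonicity, $S(\phi'|\omega)$ is at most the relative entropy of the weights. Thus
\[
S(\phi'|\omega)\le\tfrac{1+\eta}2\log(1+\eta)+\tfrac{1-\eta}2\log(1-\eta)\le\eta^2 ,
\]
and therefore $\chi(s\phi)\le sS(\phi|\omega)+\eta^2$. We apply \eqref{e.engine} to $s\phi$, divide by $s$ and let $s\to0$. This gives \eqref{e.second}.

\paragraph{Step 6.} Fix $U\in\U$ and put $P=-\beta W_{U^*}$. We show that
\begin{equation}\label{e.dlr}
U\omega U^*=\omega^P .
\end{equation}
The elements $P_k=\sqrt{k/\pi}\int e^{-kt^2}\sigma_t(P)\,dt$ are entire analytic, uniformly bounded, and converge strongly to $P$. By (P3), inequality \eqref{e.second} applies to the state $\phi_k=\bar\omega^{P_k}$ and the unitary $U^*$. With (P1) it reads
\[
0\le S(\phi_k|\omega)-\phi_k(P)=\phi_k(P_k-P)-\log\omega^{P_k}(1).
\]
By (P3), the right side converges to $-\log\omega^P(1)$. So the minimum in (P1) is nonnegative.

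On the other hand, $U^*W_{U^*}U=-W_U$, and \eqref{e.first} gives
\[
S(U\omega U^*|\omega)-(U\omega U^*)(P)=S(U\omega U^*|\omega)-\beta\,\omega(W_U)\le0 .
\]
Hence the minimum is zero and it is attained at $U\omega U^*$. By (P1), this is \eqref{e.dlr}.

\paragraph{Conclusion.} The Connes cocycle of $U\omega U^*$ with respect to $\omega$ is $U\sigma_t(U^*)$. By \eqref{e.dlr} and (P2),
\[
\sigma_t(U^*)=U^*+i\int_0^t\sigma_s(U^*P)\,ds=U^*-\beta\int_0^t\sigma_s\big(\delta(U^*)\big)\,ds .
\]
This is \eqref{e.heis} for $A=U^*$. Since $\U$ spans $\Aloc$, the state $\omega$ is a KMS state. Theorem \ref{t.kms} is proved.

\subsection{The Green's functions}

We prove Theorem \ref{t.green}. Suppose first that $H$ and $\omega$ are translation invariant, and fix $\Lambda$. For unitaries $U\in\A_\Lambda$, the commutator $[K_n-H_\Lambda,U]$ converges to $[H_\Lambda^\infty-H_\Lambda,U]$. The convergence is uniform in $U$ because $\A_\Lambda$ has finite dimension. The Haar average $K_n'$ of $U(K_n-H_\Lambda)U^*$ belongs to $\A_{C_n\setminus\Lambda}$, and
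\[
\limsup_n\|K_n-H_\Lambda-K_n'\|\le2b_\Lambda .
\]
Lemma \ref{l.entropy} gives $S(\omega_\Lambda|\rho_\Lambda)\le4\beta b_\Lambda$. By \eqref{e.surface} and Theorem \ref{t.kms}, $\omega$ is a KMS state.

Suppose now that $\omega$ is a KMS state, and let $U\in\U$. By \eqref{e.heis}, we have $\log\Delta\;U\Omega=i\beta\,\delta(U)\Omega$. In finite volume, $\log\Delta_n\,U\Omega_n=-\beta[K_n,U]\Omega_n$. Therefore
\[
-\langle U\Omega_n,\log\Delta_n\,U\Omega_n\rangle=\beta\,\nu_n(U^*[K_n,U])\longrightarrow\beta\,\omega(W_U)=-\langle U\Omega,\log\Delta\;U\Omega\rangle .
\]
Put $f_n(t)=(1+t)^{-1}-q_n(t)$ and $f(t)=(1+t)^{-1}-q(t)$. In view of the identity
\[
-\log\lambda=\int_0^\infty\Big(\frac1{1+t}-\frac\lambda{\lambda+t}\Big)\frac{dt}t,
\]
the previous limit says that $\int f_n\,dt/t\to\int f\,dt/t<\infty$.

Taking $X=tU/(1+t)$ in \eqref{e.kosaki} shows that $f_n$ and $f$ are nonnegative. By \eqref{e.usc}, $(f-f_n)_+\to0$ pointwise, and this function is dominated by $f$. Hence $f_n\to f$ in $L^1(dt/t)$. Since each $q_n$ is monotone and $q$ is continuous, it follows that $q_n(1)\to q(1)$.

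Lemma \ref{l.resolvent} therefore applies to the functions $\lambda\mapsto\lambda^{it}$. The finite volume Green's function equals
\[
\big\langle\Omega_n,\;A_1\,\Delta_n^{-i(t_2-t_1)/\beta}A_2\cdots\Delta_n^{-i(t_k-t_{k-1})/\beta}A_k\,\Omega_n\big\rangle .
\]
Each operator in this product preserves the convergence of vectors. So it converges to the same expression with $\Omega$ and $\Delta$, which is $\omega(\alpha_{t_1}(A_1)\cdots\alpha_{t_k}(A_k))$. This proves Theorem \ref{t.green}.

\end{document}
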